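# Sharp decay and global existence for a porous medium equation with fractional heat pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=\operatorname{div}(u\nabla p)$, $\partial_tp+(-\Delta)^sp=u^2$ on $\mathbb R^d$ for all $d\ge2$ and $0<s<1$. We prove that the energy of every weak solution with positive mass that satisfies the energy inequality decays exactly like $t^{-d/(2d+2-2s)}$, and that such solutions exist in this whole range. We also determine the faster time-averaged decay of $\nabla p$, and show that large-time scaling limits solve the Biler–Imbert–Karch equation.

## 1. Introduction

Write $\Lambda=(-\Delta)^{1/2}$ and consider
$$
\partial_tu=\operatorname{div}(u\nabla p),\qquad \partial_tp+\Lambda^{2s}p=u^2\qquad\text{in }(0,\infty)\times\mathbb R^d. \tag{1}
$$
Smooth solutions satisfy $H'+D=0$, where
$$
H(t)=\|u(t)\|_2^2+\tfrac12\|\nabla p(t)\|_2^2,\qquad D(t)=\|\Lambda^{1+s}p(t)\|_2^2 .
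$$

### Previous results

Caffarelli, Gualdani and Zamponi [4] introduced (1). To our knowledge, the best decay result is that of Daus, Gualdani and Zamponi [6]. For $d=3$, $3/4\le s<1$, and positive integrable data satisfying moment conditions, they obtain
$$
H(t)\le Ct^{-\frac{3(1-s)}{2s(5+2s)}}. \tag{2}
$$

Existence on $\mathbb R^3$ for $s\ge3/4$ is quoted in [6] from an early version of [4], and the case $s<3/4$ is listed there as open. On the torus, [6] treats $s>1/2$. The final version of [4] proves existence for $d=2$, with source $u^m$ and $1/m<s<1$. It leaves open how to remove the restrictions on $s$ and $d$.

Dropping $\partial_tp$ from (1) gives
$$
\partial_tU=\operatorname{div}\big(U\nabla\Lambda^{-2s}U^2\big). \tag{3}
$$
Biler, Imbert and Karch [3] found explicit self-similar solutions and sharp decay estimates for (3). Their decay proof uses the Stroock–Varopoulos inequality, which is not available for (1).

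### New results

Throughout, $d\ge2$, $0<s<1$, and
$$
0\le u_0\in L^1\cap L^2,\qquad M=\int u_0>0,\qquad p_0\in H^1 .
$$

**Definition.** An *energy solution* is a distributional solution of (1) with initial value $(u_0,p_0)$ such that
$$
0\le u\in C_w([0,\infty);L^2),\qquad p\in C_w([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^{1+s}),
$$
and such that, for $t_0=0$ and for a.e. $t_0>0$,
$$
H(t)+\int_{t_0}^tD\le H(t_0)\qquad\text{for all }t\ge t_0. \tag{4}
$$

Condition (4) is weaker than the identity $H'+D=0$ used in the proof of (2). Set
$$
\beta=\frac1{2d+2-2s},\qquad \alpha=d\beta .
$$

**Theorem 1 (sharp decay).** There are $c,C>0$, depending only on $d$ and $s$, such that every energy solution satisfies
$$
cM^{2-2\alpha}\le\liminf_{t\to\infty}t^\alpha\|u(t)\|_2^2\le\limsup_{t\to\infty}t^\alpha H(t)\le CM^{2-2\alpha}.
$$

For $d=3$ the exponent is $\alpha=3/(8-2s)$. At $s=3/4$ it equals $6/13$, whereas (2) gives $1/13$. As $s\to1$ it tends to $1/2$, whereas the exponent in (2) tends to $0$. The lower bound shows that no solution decays faster. We need no moment condition, and $p_0$ need not be positive or integrable.

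**Theorem 2 (existence).** For all $d\ge2$, $0<s<1$, and all data as above, an energy solution exists.

**Theorem 3 (pressure and scaling limits).** Let $(u,p)$ be an energy solution with $0\le p_0\in L^1$.

(a) Put $\nu=(3d+2-4s)\beta>\alpha$. There are $c,C>0$, depending on the solution, such that for large $t$
$$
\|\nabla p(t)\|_2^2\ge ct^{-\nu},\qquad \frac1t\int_t^{2t}\|\nabla p\|_2^2\le Ct^{-\nu}.
$$

(b) Put $u_\ell(t,x)=\ell^du(\ell^{1/\beta}t,\ell x)$. Every sequence $\ell\to\infty$ has a subsequence along which $u_\ell\to U$ in $L^2_{\rm loc}((0,\infty);L^2(\mathbb R^d))$. The limit solves (3) in distributions, has mass $M$, and satisfies $U(t)\rightharpoonup M\delta_0$ as $t\downarrow0$.

We do not prove that $U$ is the explicit solution of [3]. That would follow from uniqueness for (3) with Dirac data, which we do not address.

### Method

Testing the equation for $u$ with $p$ produces $\iint u^3$. This observation and the associated div–curl structure come from [4]. The error term $\iint u|\nabla p|^2$ is controlled directly by the energy only when $s\ge d/4$.

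We test instead with a Lipschitz truncation of the high-frequency part of $p$. The truncation must preserve the one-sided information $\partial_tp\ge-\Lambda^{2s}p$, and we show that the $L^2$ projection onto Lipschitz functions does so.

Lipschitz truncation goes back to [1]. It was used for higher integrability in [7] and for div–curl lemmas in [5]. Schiffer [8] gave a different one-sided truncation for elliptic problems. We also use Schonbek's Fourier splitting [9].

## 2. Preliminaries

The symbol $\nabla$ denotes the spatial gradient, and $z_-=\max(-z,0)$. Put
$$
\gamma=s/d,\qquad q=2+2\gamma .
$$
Then $\alpha,\gamma<\frac12$, $2s\beta<1$, and $(1-s)\beta=\frac12-\alpha$. The Sobolev and Hölder inequalities give
$$
\|v\|_{2d/(d-2s)}\le C\|\Lambda^sv\|_2,\qquad \|v\|_q^q\le C\|v\|_2^{q-1}\|\Lambda^sv\|_2. \tag{5}
$$

For an energy solution, let $h(t)=\sup_{t'\ge t}H(t')$. This function is nonincreasing, and (4) gives
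$$
H\le h\le H(0),\qquad h=H\ \text{ a.e.},\qquad \int_t^\infty D\le h(t).
$$
Since $\|u\nabla p\|_1\le CH(0)$, testing the first equation with dilated cutoffs shows that $\int u(t)=M$ and
$$
\int_{|x|>\rho}u(t)\le\int_{|x|>\rho/2}u_0+\frac C\rho\int_0^t\!\!\int u|\nabla p|. \tag{6}
$$
Duhamel's formula for the second equation gives
$$
|\hat p(t,\xi)|\le e^{-t|\xi|^{2s}}|\hat p_0(\xi)|+\int_0^te^{-(t-t')|\xi|^{2s}}h(t')\,dt'. \tag{7}
$$

## 3. Lipschitz truncation by projection

For $\mu,\lambda>0$, let $K\subset L^2(\mathbb R^{1+d})$ be the closed convex set of Lipschitz functions satisfying
$$
\mu^{-2}|\partial_t\phi|^2+\lambda^{-2}|\nabla\phi|^2\le1\quad\text{a.e.}
$$
Its elements are bounded. Let $\mathcal T_{\mu,\lambda}$ be the nearest-point projection onto $K$. It is nonexpansive in $L^2$ and fixes $0$.

**Lemma 4.** Let $w\in L^2\cap W^{1,1}_{\rm loc}(\mathbb R^{1+d})$ and $\phi=\mathcal T_{\mu,\lambda}w$.

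(a) For every coordinate derivative $\partial$ and every convex $\Phi:\mathbb R\to[0,\infty)$ with $\Phi(0)=0$,
$$\int\Phi(\partial\phi)\le\int\Phi(\partial w).$$

(b) The functions $\phi$ and $w$, and hence their first derivatives, agree a.e. outside
$$
\mathcal B=\{|\partial_t\phi|\ge\mu/2\}\cup\{|\nabla\phi|\ge\lambda/2\}.
$$

*Proof.* After dilating the coordinates, we may assume $\mu=\lambda=1$. Then $K$ consists of the $1$-Lipschitz functions in $L^2$, and
$$
\int(w-\phi)(\psi-\phi)\le0\qquad\text{for all }\psi\in K. \tag{8}
$$

(a) We use the standard argument for complete contractions; compare [2]. Let $\phi_i=\mathcal Tw_i$ for $i=1,2$, and put $z=\phi_1-\phi_2$ and $y=w_1-w_2$.

Suppose first that $\Phi'$ is Lipschitz. Choose $c>0$ so that $\theta=c\Phi'$ satisfies $0\le\theta'\le1$; note that $\theta(0)=0$. Each increment of $\phi_1-\theta(z)$ or of $\phi_2+\theta(z)$ is a convex combination of the corresponding increments of $\phi_1$ and $\phi_2$. Both functions therefore belong to $K$.

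Adding the two instances of (8) gives $\int(y-z)\Phi'(z)\ge0$. By convexity,
$$\int\Phi(z)\le\int\Phi(y).$$
A general $\Phi$ is the increasing limit of its Moreau envelopes, which have Lipschitz derivatives, so this inequality holds for it too.

Now take $w_1=w(\cdot+\delta e)$ and $w_2=w$, where $e$ is a coordinate vector, and replace $\Phi$ by $\Phi(\cdot/\delta)$. The projection commutes with translations. Jensen's inequality on the right and Fatou's lemma on the left, as $\delta\downarrow0$, prove (a).

(b) For $m\in\mathbb N$ define the closed set
$$
Z_m=\{a:\ |\phi(a+y)-\phi(a)|\le(1-\tfrac1m)|y|\ \text{ for all }|y|\le\tfrac1m\}.
$$
Every differentiability point outside $\mathcal B$ belongs to some $Z_m$. Let $S\subset Z_m$ be nonempty and compact. For $0<\delta<m^{-2}$ put
$$
\psi_\delta(y)=\max\Big\{\phi(y),\ \max_{a\in S}\big(\phi(a)+\delta-|y-a|\big)\Big\}.
$$
This function is $1$-Lipschitz, satisfies $\phi\le\psi_\delta\le\phi+\delta$, and equals $\phi+\delta$ on $S$.

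If $a\in S$ and $|y-a|\ge m\delta$, splitting the segment $[a,y]$ at distance $m\delta$ from $a$ gives $|\phi(y)-\phi(a)|\le|y-a|-\delta$. Hence $\psi_\delta=\phi$ outside the $m\delta$-neighbourhood of $S$.

It follows that $\psi_\delta\in K$ and $(\psi_\delta-\phi)/\delta\to\mathbf 1_S$ in $L^2$. By (8), $\int_S(w-\phi)\le0$. Replacing $(w,\phi)$ by $(-w,-\phi)$ gives the opposite inequality. Since $S$ is arbitrary, $w=\phi$ a.e. on $Z_m$. ∎

**Lemma 5 (level sets).** Let $I$ be a bounded open interval and $Q=I\times\mathbb R^d$. Let $\chi\in C_c^\infty(I)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $J$. Suppose that on $Q$
$$
\partial_tu=\operatorname{div}j,\qquad |j|\le uv+e,\qquad \partial_tP=f-g,
$$
where $0\le u\in L^1\cap L^2$, $0\le f\in L^1$, $e,g,P\in L^2$, and $v,\nabla P\in L^2\cap L^q$. All norms are over $Q$. Put $G=\|g\|_2+\|\chi'\|_\infty\|P\|_2$.

Then, for every $A>0$, the set $Y=\{(t,x):t\in J,\ u\ge A,\ f\ge A^2\}$ satisfies
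$$
|Y|\le C(d,s)\left(\frac{\|\nabla P\|_q^q}{A^{2+2\gamma}}+\frac{\|u\|_2\|v\|_q\|\nabla P\|_q^\gamma}{A^{2+\gamma}}+\frac{\|u\|_2G+\|e\|_2\|\nabla P\|_2}{A^3}\right).
$$

*Proof.* Extend $w=\chi P$ by zero. Then $\partial_tw=\chi f-\tilde g$ with $\|\tilde g\|_2\le G$. Let $\phi=\mathcal T_{\mu,A}w$ with $\mu>2$. Nonexpansiveness and Lemma 4(a) give
$$
\|\phi\|_2\le\|P\|_2,\quad \|(\partial_t\phi)_-\|_2\le G,\quad \|\nabla\phi\|_2\le\|\nabla P\|_2,\quad\|\nabla\phi\|_q\le C\|\nabla P\|_q .
$$
Using also $\Phi(z)=(|z|-1)_+$ for the time derivative, Chebyshev's inequality yields
$$
|\mathcal B|\le CA^{-q}\|\nabla P\|_q^q+\frac{\|f\|_1+G^2}{\mu/2-1}. \tag{9}
$$

We have $u\in L^1$, $j\in L^1+L^2$, $\partial_t\phi\in L^\infty$, and $\phi,\nabla\phi\in L^2\cap L^\infty$. By cutoff and mollification, $\chi\phi$ is therefore an admissible test function:
$$
\iint\chi u\,\partial_t\phi=-\iint\chi'u\phi+\iint\chi\,j\cdot\nabla\phi .
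$$
Outside $\mathcal B$ we have $\partial_t\phi=\chi f-\tilde g$. On $\mathcal B$ we use $\partial_t\phi\ge-(\partial_t\phi)_-$. Since $u,f\ge0$,
$$
A^3|Y\setminus\mathcal B|\le3\|u\|_2G+\|e\|_2\|\nabla P\|_2+\iint uv|\nabla\phi| .
$$
Because $|\nabla\phi|\le A$ and $\frac12+\frac1q+\frac\gamma q=1$, the last integral is at most $A^{1-\gamma}\|u\|_2\|v\|_q\|\nabla\phi\|_q^\gamma$. Divide by $A^3$, add (9), and let $\mu\to\infty$. ∎

## 4. Proof of Theorem 1

In this section, $C$ and $C_i$ depend only on $d$ and $s$. Put
$$b(t)=t^\alpha h(t),\qquad J_\tau=(5\tau/4,7\tau/4).$$

**Proposition 6.** Let $\tau\ge1$ and $B\ge\max\{1,b(\tau)\}$. Put $E=B\tau^{-\alpha}$ and $V=B^{1/2}\tau^{-\alpha}$. Then, for $A\ge V$,
$$
|\{(t,x):t\in J_\tau,\ u\ge A\}|\le C\tau E\,V^\gamma A^{-2-\gamma}. \tag{10}
$$

*Proof.* Let $I=(\tau,2\tau)$ and $R=\tau^\beta$. Apply Lemma 5 with $J=J_\tau$, $|\chi'|\le C/\tau$, $v=|\nabla p|$, $e=0$, and
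$$
P=p-\exp(R^2\Delta)p,\qquad f=u^2,\qquad g=\exp(R^2\Delta)u^2+\Lambda^{2s}P .
$$
On $I$ we have $H\le E$ and $\int_ID\le E$. Also $1-\exp(-R^2|\xi|^2)\le(R|\xi|)^\sigma$ for $0\le\sigma\le2$. With norms over $I\times\mathbb R^d$, this gives
$$
\|u\|_2\le(\tau E)^{1/2},\qquad \|P\|_2\le R^{1+s}E^{1/2},\qquad \|\Lambda^{2s}P\|_2\le R^{1-s}E^{1/2}.
$$
The $L^1\to L^2$ bound for the heat semigroup gives
$$
\|\exp(R^2\Delta)u^2\|_2\le C\tau^{1/2}R^{-d/2}E=C(\tau E)^{1/2}V.
$$
Since $\tau^{-1}R^{1+s}\le R^{1-s}=\tau^{1/2-\alpha}\le\tau^{1/2}V$, we obtain $G\le C(\tau E)^{1/2}V$.

By (5), $V^2=E\tau^{-\alpha}$ and $\alpha\gamma\le\frac12$,
$$
\|\nabla P\|_q^q+\|\nabla p\|_q^q\le C\tau^{1/2}E^{1+\gamma}\le C\tau EV^{2\gamma}.
$$
Lemma 5 therefore bounds the left side of (10) by
$$
C\tau EA^{-2}\big[(V/A)^{2\gamma}+(V/A)^\gamma+V/A\big].
$$
This proves (10), since $V/A\le1$. ∎

**Normalization.** The transformation
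$$
(u,p)\mapsto\big(\sigma^{2s-1}u,\ \sigma^{2s-2}p\big)(\sigma^{2s}t,\sigma x)
$$
preserves energy solutions. It multiplies $M$ by $\sigma^{2s-1-d}$. It multiplies both limits in Theorem 1 by
$$\sigma^{4s-2-d-2s\alpha}=\sigma^{(2s-1-d)(2-2\alpha)}.$$
We may therefore assume $M=1$.

**Upper bound.** Let $\eta\in(0,1)$ and $\tau\ge1$. In Proposition 6 take
$$B=\max\{b(\tau),\eta^{-2-2/\gamma}\},\qquad A=\eta E.$$
Then $(V/A)^\gamma\le\eta$. Use $u^2\le Au$ where $u\le A$, and integrate (10) over the levels above $A$. This gives
$$
\frac1{|J_\tau|}\int_{J_\tau}\|u\|_2^2\le A+CE(V/A)^\gamma\le C\eta E. \tag{11}
$$

Next split $\nabla p$ at frequency $\kappa=(\eta\tau)^{-1/(2s)}$. By (7), for a.e. $t\in J_\tau$,
$$
\|\nabla p(t)\|_2^2\le\eta\tau D(t)+C\kappa^2\|p_0\|_2^2+C\kappa^{d+2}\Big(\int_0^{2\tau}h\Big)^2. \tag{12}
$$
Let $\bar b(t)=\sup_{0<t'\le t}b(t')$, which is finite. Estimating the two factors differently gives
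$$
\Big(\int_0^{2\tau}h\Big)^2\le 2\tau H(0)\cdot C\tau^{1-\alpha}\bar b(2\tau).
$$
We have $h(2\tau)\le H(t)$ for a.e. $t\in J_\tau$. Averaging (12) and adding (11) therefore yields
$$
b(2\tau)\le C_1\eta B+C(\eta)\Big(\|p_0\|_2^2\,\tau^{\alpha-1/s}+H(0)\,\tau^{2-\frac{d+2}{2s}}\,\bar b(2\tau)\Big).
$$
Both powers of $\tau$ are negative. Fix $\eta$ with $C_1\eta\le\frac12$. Then
$$
b(2\tau)\le\tfrac12b(\tau)+C_2+\omega(\tau)\big(1+\bar b(2\tau)\big),\qquad\omega(\tau)\to0. \tag{13}
$$
Choose $\tau_0\ge1$ such that $\omega\le\frac14$ on $[\tau_0,\infty)$. For $T\ge2\tau_0$, (13) implies
$$\bar b(T)\le\bar b(2\tau_0)+\tfrac34\bar b(T)+C_2+1.$$
Thus $b$ is bounded. Taking the upper limit in (13) now gives $\limsup b\le2C_2$, which is the upper bound.

**Lower bound.** By (5) and interpolation between $L^1$ and $L^2$,
$$
\int u|\nabla p|\le C\|u\|_{2d/(d+2s)}D^{1/2}\le C\|u\|_2^{1-2\gamma}D^{1/2}.
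$$
Since $\frac12-\alpha(1-\gamma)=\beta$, for every $\tau>0$ we get
$$
\int_\tau^{2\tau}\!\!\int u|\nabla p|\le C\tau^{1/2}h(\tau)^{1-\gamma}=C\tau^\beta b(\tau)^{1-\gamma}.
$$
Summing over dyadic intervals,
$$
t^{-\beta}\int_0^t\!\!\int u|\nabla p|\le C\sum_{n\ge1}2^{-n\beta}\,b(2^{-n}t)^{1-\gamma}. \tag{14}
$$
The right side is bounded, and its upper limit as $t\to\infty$ is at most a constant $C_3$. By (6), there is $L=L(d,s)$ such that $\int_{|x|\le Lt^\beta}u(t)\ge\frac12$ for large $t$. The Cauchy–Schwarz inequality then gives
$$
\int_{|x|\le Lt^\beta}u(t)^2\ge c(d,s)\,t^{-\alpha}. \tag{15}
$$
This proves Theorem 1. ∎

## 5. A compactness lemma

For $0<k\le\infty$ define
$$a_k(z)=\min(z_+,k),\qquad F_k(z)=2\int_0^za_k.$$
Then $F_k$ is nondecreasing, $0\le F_k(z)\le z^2$, and $F_k(z)=z^2$ for $0\le z\le k$.

**Lemma 7.** Let $\Omega\subset\mathbb R^{1+d}$ be bounded and open, $2<r\le4$, and $k_n\to\infty$, with $k_n=\infty$ allowed. Suppose that in $\Omega$
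$$
\partial_tu_n=\operatorname{div}j_n,\qquad\partial_tw_n=F_{k_n}(u_n)-g_n,
$$
and that:

1. $0\le u_n\rightharpoonup u$ in $L^r$, and $j_n\rightharpoonup j$ in $L^1$;
2. $w_n\to w$ and $\nabla w_n\to\nabla w$ in $L^2$;
3. $g_n$ is bounded in $L^2$, and $(u_n-u)g_n\to0$ in distributions;
4. either $w=0$, or $j_n-u_nv\to0$ in $L^1$ for some vector field $v\in L^2$.

Then $u_n\to u$ in $L^2(\Omega)$.

*Proof.* We use the fact that an equi-integrable sequence converging in distributions converges weakly in $L^1(\Omega)$.

Fix an open $\Omega'\Subset\Omega$ and a cutoff $0\le\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega'$. Fix $m>0$ and put $S=\Omega'\cap\{u+|v|\le m\}$, with $v=0$ in the first alternative of hypothesis 4. It suffices to prove convergence in measure on $S$.

Let $\phi_n=\mathcal T_{\lambda,\lambda}(\zeta w_n)$, and let $\mathcal B_n$ be the set from Lemma 4(b). By Lemma 4(a),
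$$
\|\partial_t\phi_n\|_{r/2}+\|(\partial_t\phi_n)_-\|_2+\|\nabla\phi_n\|_2\le C \tag{16}
$$
uniformly in $n$ and $\lambda$. In particular $\sup_n|\mathcal B_n|\to0$ as $\lambda\to\infty$. We write $o_\lambda(1)$ for quantities that tend to zero as $\lambda\to\infty$, uniformly in $n$.

For fixed $\lambda$, the $\phi_n$ converge in $L^2$ and are uniformly Lipschitz, so they converge uniformly. Hence
$$
(u_n-u)\partial_t\phi_n-(j_n-j)\cdot\nabla\phi_n=\partial_t[(u_n-u)\phi_n]-\operatorname{div}[(j_n-j)\phi_n]\to0
$$
in distributions. The left side is equi-integrable, so its integral over $S$ tends to zero.

If $w=0$, then $\nabla\phi_n\to0$ in $L^2$ by Lemma 4(a), and $|\nabla\phi_n|\le\lambda$. Equi-integrability of $j_n$ gives $\int_S(j_n-j)\cdot\nabla\phi_n\to0$.

In the other case $j=uv$. Up to a term tending to zero as $n\to\infty$, the same integral equals
$$
\int_S(u_n-u)v\cdot\nabla w_n+\int_{S\cap\mathcal B_n}(u_n-u)v\cdot\nabla(\phi_n-w_n).
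$$
The first term tends to zero, and the second is bounded by $Cm|\mathcal B_n|^{1/2-1/r}$. In both cases,
$$
\limsup_n\int_S(u_n-u)\partial_t\phi_n\le o_\lambda(1). \tag{17}
$$

On $S\setminus\mathcal B_n$ we have $\partial_t\phi_n=F_{k_n}(u_n)-g_n$. Therefore
$$
\begin{aligned}
\int_{S\setminus\mathcal B_n}(u_n-u)(F_{k_n}(u_n)-u^2)
={}&\int_S(u_n-u)\partial_t\phi_n-\int_{S\cap\mathcal B_n}(u_n-u)\partial_t\phi_n\\
&+\int_{S\setminus\mathcal B_n}(u_n-u)(g_n-u^2).
\end{aligned}
$$
The first term on the right is controlled by (17). The second is at most $o_\lambda(1)$, by (16), Hölder's inequality, and the bound
$$
-(u_n-u)\partial_t\phi_n\le u_n(\partial_t\phi_n)_-+m|\partial_t\phi_n|\quad\text{on }S.
$$
The third integrand is equi-integrable on $S$, and its integral over all of $S$ tends to zero by hypotheses 1 and 3. Its contribution to the upper limit is thus also $o_\lambda(1)$.

When $k_n\ge m+1$, the integrand on the left is at least $\min(|u_n-u|,1)^3$. Consequently
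$$\limsup_n\int_S\min(|u_n-u|,1)^3\le o_\lambda(1).$$
Let $\lambda\to\infty$. ∎

## 6. Proof of Theorem 2

**Step 1: approximation.** For $0<\varepsilon<1$ put $k=\varepsilon^{-d}$. With data $(u_0,p_0)$, consider
$$
\partial_tu=\operatorname{div}(a_k(u)\nabla p)+\varepsilon\Delta u,\qquad\partial_tp+\Lambda^{2s}p=F_k(u). \tag{18}
$$
Project the equations and data onto frequencies $|\xi|\le N$. Since $a_k$ and $F_k$ are Lipschitz and vanish at $0$, this gives a locally Lipschitz ODE in the space of band-limited $L^2$ functions. Because $F_k'=2a_k$, testing with $2u$ and $-\Delta p$ yields
$$
H(t)+\int_{t_0}^t\big(D+2\varepsilon\|\nabla u\|_2^2\big)=H(t_0). \tag{19}
$$
Together with $\|F_k(u)\|_2\le2k\|u\|_2$, this gives global solutions. On each $(0,T)$ they are bounded, uniformly in $N$, in the classes
$$
u\in L^2_tH^1_x\cap H^1_tH^{-1}_x,\qquad p\in L^2_tH^{1+s}_x\cap H^1_tH^{1-s}_x .
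$$
By the Aubin–Lions lemma, a subsequence of the densities converges in $L^2_{\rm loc}$. Letting $N\to\infty$ gives a solution $(u_\varepsilon,p_\varepsilon)$ of (18) in these classes.

The same tests are admissible in these classes, so (19) holds for all $0\le t_0\le t$. Testing with $(u_\varepsilon)_-$ shows that $u_\varepsilon\ge0$.

For $\rho\ge1$ let $\psi_\rho=\exp\big(1-\sqrt{1+|x/\rho|^2}\big)$. Then
$$
\Big|\frac d{dt}\int u_\varepsilon\psi_\rho\Big|\le\frac{CH(0)}\rho+\frac C{\rho^2}\int u_\varepsilon\psi_\rho .
$$
Gronwall's lemma and the limit $\rho\to\infty$ give $\int u_\varepsilon(t)=M$. It follows that, for $t\le T$,
$$
\int u_\varepsilon(t)(1-\psi_\rho)\le\int u_0(1-\psi_\rho)+C_T/\rho. \tag{20}
$$
Duhamel's formula gives $|\hat p_\varepsilon|\le|\hat p_0|+TH(0)$. With (19), this bounds $p_\varepsilon$ in $L^\infty(0,T;H^1)\cap L^2(0,T;H^{1+s})$, uniformly in $\varepsilon$.

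**Step 2: higher integrability.** Let $J\subset(0,\infty)$ be a compact interval. Apply Lemma 5 with
$$
P=p_\varepsilon,\quad f=F_k(u_\varepsilon),\quad g=\Lambda^{2s}p_\varepsilon,\quad v=|\nabla p_\varepsilon|,\quad e=\varepsilon|\nabla u_\varepsilon|.
$$
All norms in its conclusion are uniformly bounded, by Step 1 and (5). Hence
$$
|\{t\in J,\ u_\varepsilon\ge A\}|\le C_JA^{-2-\gamma}\qquad\text{for }1\le A\le k .
$$
For $A>k$, the Gagliardo–Nirenberg inequality and (19) give $\iint u_\varepsilon^{2+4/d}\le C/\varepsilon\le CA^{1/d}$. The level set then has measure at most $CA^{-2-3/d}\le CA^{-2-\gamma}$.

Thus $u_\varepsilon$ is bounded in $L^r(J\times\mathbb R^d)$ for $r=2+\gamma/2$. Combining this with (20) and $\int_0^\delta\|u_\varepsilon\|_2^2\le\delta H(0)$, we see that $u_\varepsilon^2$ is equi-integrable and tight on $Q_T=(0,T)\times\mathbb R^d$.

**Step 3: the limit.** The time derivatives are bounded in $L^2(0,T;H^{-d-2})$. Along a subsequence, for every $T$,
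$$
u_\varepsilon\to u\ \text{ in }C_w([0,T];L^2),\qquad p_\varepsilon\to p\ \text{ in }C_w([0,T];H^1).
$$
By the Dunford–Pettis theorem, we may also assume that $F_k(u_\varepsilon)$ converges weakly in $L^1(Q_T)$.

By Duhamel's formula, $\hat p_\varepsilon-e^{-t|\xi|^{2s}}\hat p_0$ then converges pointwise and boundedly. The $H^{1+s}$ bound controls high frequencies, so $p_\varepsilon\to p$ in $L^2(0,T;H^\sigma)$ for every $\sigma<1+s$. Since $0<s<1$, both $\nabla p_\varepsilon$ and $\Lambda^{2s}p_\varepsilon$ converge strongly in $L^2(Q_T)$.

We also have $a_k(u_\varepsilon)-u_\varepsilon\to0$ and $\varepsilon\nabla u_\varepsilon\to0$ in $L^2(Q_T)$. Hence the flux $j_\varepsilon=a_k(u_\varepsilon)\nabla p_\varepsilon+\varepsilon\nabla u_\varepsilon$ satisfies $j_\varepsilon-u_\varepsilon\nabla p\to0$ in $L^1_{\rm loc}$.

Lemma 7, with $w_n=p_\varepsilon$, $g_n=\Lambda^{2s}p_\varepsilon$ and $v=\nabla p$, gives $u_\varepsilon\to u$ in $L^2_{\rm loc}$. By Step 2 the convergence holds in $L^2(Q_T)$. Thus $(u,p)$ solves (1).

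Along a further subsequence, the energies converge at a.e. $t_0$, and they agree at $t_0=0$. Weak lower semicontinuity in (19) gives (4). ∎

## 7. Proof of Theorem 3

Constants may now depend on the solution. By Section 4, $b$ is bounded, the left side of (14) is bounded, and (15) holds for large $t$.

Split the integral in (7) at $t/2$ and use $h(t)\le Ct^{-\alpha}$. For $t\ge1$ this gives
$$
|\hat p(t,\xi)|\le Ct^{1-\alpha}e^{-t|\xi|^{2s}/2}+Ct^{-\alpha}|\xi|^{-2s}\le Ct^{-\alpha}|\xi|^{-2s}. \tag{21}
$$

**(a)** Put $R=t^\beta$, and note that
$$\nu=2\alpha+(d+2-4s)\beta=\alpha+1-2s\beta.$$
Splitting at $|\xi|=1/R$ and using $4s<d+2$, we get
$$\|\nabla p(t)\|_2^2\le Ct^{-\nu}+t^{2s\beta}D(t).$$
Averaging in time proves the upper bound.

Let $\mathcal K_\sigma(x)=\sigma^{-d/(2s)}\mathcal K_1(\sigma^{-1/(2s)}x)$ be the kernel of $e^{-\sigma\Lambda^{2s}}$. It is continuous and strictly positive. Take $\sigma=R^{2s}$, so that $\sigma\le t/2$ for large $t$. Duhamel's formula, $p_0\ge0$ and (15) give
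$$
\int p(t)\mathcal K_\sigma\ge\int_{t-\sigma}^t\!\int\mathcal K_{\sigma+t-t'}\,u(t')^2\,dx\,dt'\ge cR^{2s-d}t^{-\alpha}.
$$
On the other hand, splitting at $|\xi|=\delta/R$ and using (21),
$$
\int p(t)\mathcal K_\sigma\le C\delta^{d-2s}R^{2s-d}t^{-\alpha}+C\delta^{-1}R^{1-d/2}\|\nabla p(t)\|_2 .
$$
For a small fixed $\delta$, these inequalities imply $\|\nabla p(t)\|_2^2\ge cR^{4s-d-2}t^{-2\alpha}=ct^{-\nu}$.

**(b)** Put $p_\ell(t,x)=\ell^{2d-2s}p(\ell^{1/\beta}t,\ell x)$ and $\varepsilon_\ell=\ell^{2s-1/\beta}\to0$. Then
$$
\partial_tu_\ell=\operatorname{div}(u_\ell\nabla p_\ell),\qquad\partial_t(\varepsilon_\ell p_\ell)=u_\ell^2-g_\ell,\qquad g_\ell=\Lambda^{2s}p_\ell .
$$
Fix a compact interval $J\subset(0,\infty)$. For large $\ell$, the bound on $b$ and (21) give
$$
\sup_J\|u_\ell\|_2^2+\int_J\|\Lambda^{1+s}p_\ell\|_2^2\le C,\qquad|\hat p_\ell|\le C|\xi|^{-2s}\ \text{ on }J .
$$
Hence $p_\ell$ is bounded in $L^2(J;L^2+L^\infty)$, $\nabla p_\ell$ in $L^2(J;L^2)$, and $g_\ell$ in $L^2(J;H^{1-s})$.

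Let $r=2+\gamma/2$. Proposition 6 with $B=\max\{1,\sup b\}$ gives $\int_{J_\tau}\|u\|_r^r\le C\tau^{1-\alpha(r-1)}$. After rescaling and a finite covering of $J$, this bounds $u_\ell$ in $L^r(J\times\mathbb R^d)$. By (6) and (14),
$$
\int_{|x|>\rho}u_\ell(t)\le\int_{|x|>\ell\rho/2}u_0+Ct^\beta/\rho. \tag{22}
$$

The first equation bounds $\partial_tu_\ell$ in $L^2(J;H^{-d-2})$. Along a subsequence, for every $J$, we therefore have $u_\ell\to U$ in $C_w(J;L^2)$ and in $C(J;H^{s-1}_{\rm loc})$. In particular $(u_\ell-U)g_\ell\to0$ in distributions. The fluxes $u_\ell\nabla p_\ell$ are bounded in $L^{2r/(r+2)}$, so we may assume that they converge weakly.

Apply Lemma 7 with $k_n=\infty$ and $w_n=\varepsilon_\ell p_\ell\to0$. It gives $u_\ell\to U$ in $L^2_{\rm loc}$. By (22) and the $L^r$ bound, the convergence holds in $L^2(J\times\mathbb R^d)$.

The second equation now shows that $g_\ell\rightharpoonup U^2$ in $L^2$. Taking Fourier transforms identifies the weak $L^2$ limit of $\nabla p_\ell$ as $\nabla\Lambda^{-2s}U^2$. Thus $U$ solves (3).

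Finally, (22) gives $\int U(t)=M$ and $\int_{|x|>\rho}U(t)\le Ct^\beta/\rho$. Hence $U(t)\rightharpoonup M\delta_0$ as $t\downarrow0$. ∎
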